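\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Es}{E^{\star}}
\newcommand{\Eo}{E^{\circ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{A short proof of the iterated-logarithm price of anytime validity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider testing Gaussian observations of unit variance against a variance $s^2<1$, with the location unknown under both hypotheses.
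Corenflos showed that the minimax regret of e-processes up to a horizon $T$, measured against the log-optimal e-variables, is asymptotic to $(1-s^2)\log\log T$, and that one e-process has this rate at all horizons.
We give a short, self-contained proof of the whole theorem.
The lower bound, which takes up most of the original proof, follows from Jensen's inequality once a single null distribution is stopped with logistic probabilities at the times $4,4^2,\ldots$
The upper bound follows from a concave power of a normal mixture martingale.
The argument also shows that no e-process improves on the rate outside a set of locations of Lebesgue measure zero.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{E-processes and their regrets}\label{sec:intro-regret}

Consider real observations $X_1,X_2,\ldots$, and write $\cF_t=\sigma(X_1,\ldots,X_t)$, so that $\cF_0$ is trivial.
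We fix $s\in(0,1)$ and $\rho>0$ with $\rho^2\ge1-s^2$, and we set
\[
  a=1-s^2,\quad\kappa=(s^2-1-\log s^2)/2>0,\quad\pi=\N(0,\rho^2).
\]
The null distributions, the alternatives, and the mixed alternative are
\[
  P_\theta=\N(\theta,1)^{\otimes\infty}\ \ (\theta\in\R),\quad
  Q_\mu=\N(\mu,s^2)^{\otimes\infty}\ \ (\mu\in\R),\quad
  Q=\int Q_\mu\,\pi(\dd\mu).
\]
Expectation under $P_\theta$ is denoted by $\E_\theta$.
The set $\cE_t$ of e-variables at horizon $t$ consists of the $\cF_t$-measurable $E\in[0,\infty]$ with $\E_\theta[E]\le1$ for all $\theta$.
An adapted process $(E_t)_{t\ge0}$ in $[0,\infty]$ is an e-process if $\E_\theta[E_\tau]\le1$ for all $\theta$ and all stopping times $\tau\le\infty$, where $E_\infty=\limsup_tE_t$.

The num\'eraire of an alternative $A$ at horizon $t$ is the positive $F\in\cE_t$ such that $\E_A[E/F]\le1$ for all $E\in\cE_t$ \citep{larsson2025numeraire}.
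It is almost surely unique, because $x+1/x>2$ for positive $x\ne1$.
All the distributions above have the same null sets on $\cF_t$, so the choice of a version plays no role.
The regret of $E\in\cE_t$ against $A$ is $\E_A[\log(F/E)]$.
The negative part of this logarithm is at most $E/F$, so the regret is well defined, and Jensen's inequality places it in $[0,\infty]$.
We write $R^\mu_t$ for the regret against $Q_\mu$, $R_t$ for the regret against $Q$, and $\Es_t$ for the num\'eraire of $Q$.
The quantities of interest are
\[
  V_T=\inf_{(E_t)}\max_{0\le t\le T}\sup_{\mu\in\R}R^\mu_t(E_t),\quad
  \Gamma_T=\inf_{(E_t)}\max_{0\le t\le T}R_t(E_t),\quad
  \eta_T=\sup_{\theta,\tau}\E_\theta[\Es_{\tau\wedge T}],
\]
with both infima taken over e-processes.

\subsection{Known results and methods}\label{sec:intro-known}

Motivated by a question of \citet{grunwald2024safe} and a conjecture of \citet{hao2026evalues}, \citet[Theorem~1]{corenflos2026} proves that $\kappa+\Gamma_T\le V_T\le\kappa+\log\eta_T$, that $V_T\sim a\log\log T$, and that an explicit e-process has this rate.
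We know of no other proof.
Its lower bound rests on the duality of \citet{koolen2022log}, applied to a Gaussian mixture of null distributions, each stopped either on first entering a band or at an independent time.
The density of this mixture is computed in Helmert coordinates and is bounded separately on a typical event and on its complement.
The constant $a$ emerges from two successive limits, in the horizon and in the ratio of a geometric grid \citep[Lemmas~1, S2, and S4--S6]{corenflos2026}.
The upper bound passes through an optimal stopping problem, Doob's maximal inequality on blocks, and the integration of a tail bound.

Our tools have precedents in sequential analysis.
\citet{chen2015optimal} and \citet[Theorem~3.2]{agrawal2025stopping} obtain lower bounds on expected sample sizes, of the type found by \citet{farrell1964asymptotic}, by comparing one null distribution with alternatives at geometrically decreasing distances.
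\citet{duchi2024information} derive an iterated logarithm in estimation by summing conditional error probabilities over such scales.
These results concern tests and estimators rather than regrets.
The normal mixture martingale appears in \citet{robbins1970statistical}, and \citet{kaufmann2021mixture} use mixture martingales to dominate exponentials of self-normalized sums.

\subsection{Contributions}\label{sec:intro-contributions}

We prove Theorem~1 of \citet{corenflos2026} with the same e-process, together with the limits for $\Gamma_T$ and $\eta_T$ in Proposition~3 of that paper (Theorem~\ref{thm:main}).
No result of that paper is assumed.

The main simplification is Lemma~\ref{lem:lower}, an inequality for the regrets at $K$ horizons against $K$ alternatives.
We keep from the original proof the use of a geometric grid and of randomized stopping rules that know the null mean.
However, we hold that mean fixed and let the alternative move with the horizon.
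We also replace the first entrance time by a rule whose stopping probabilities are explicit products.
Their logarithms are sums, so that only one-dimensional Gaussian expectations remain.
There is no stopped mixture density to compute, no exceptional event, and no second limit.
For the upper bound, one pathwise inequality (Lemma~\ref{lem:upper}) gives both the growth of $\eta_T$ and the validity of the e-process, infinite stopping times included.
All proofs are in Section~\ref{sec:proofs}.

\section{Setting and basic bounds}\label{sec:setting}

For $\theta\in\R$, let $S_t=\sum_{i=1}^t(X_i-\theta)/s$, a standard Gaussian random walk under $Q_\theta$.
On $\cF_t$, the density of $Q_\theta$ with respect to $P_\theta$ is
\[
  L^\theta_t=s^{-t}\exp\biggl\{-\frac{a}{2s^2}\sum_{i=1}^t(X_i-\theta)^2\biggr\},
\]
and that of $Q_{\theta+s\lambda}$ with respect to $Q_\theta$ is $\exp(\lambda S_t-\lambda^2t/2)$.
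For $m>0$, integrating the latter over $\lambda\sim\N(0,1/m)$ gives
\begin{equation}\label{eq:mixture}
  M_t(m)=\Bigl(\frac{m}{m+t}\Bigr)^{1/2}\exp\biggl\{\frac{S_t^2}{2(m+t)}\biggr\}.
\end{equation}
This is the density of $\int Q_\mu\,\N(\theta,s^2/m)(\dd\mu)$ with respect to $Q_\theta$ on $\cF_t$, and hence a $Q_\theta$-martingale started at one.

The next two propositions are known.
For the num\'eraires, see \citet{grunwald2024optimal} and \citet{hao2026evalues}.
The factorization in~\eqref{eq:numeraire}, and Proposition~\ref{prop:basic} with its argument, are taken from \citet{corenflos2026}.
We prove both propositions to keep the paper self-contained.

\begin{proposition}[Num\'eraires]\label{prop:numeraire}
  The num\'eraire of $Q_\mu$ at horizon $t\ge0$ is $L^\mu_t$.
  Moreover, $\Es_0=1$ and, for $t\ge1$ and every $\theta\in\R$, with $\bar X_t=t^{-1}\sum_{i=1}^tX_i$,
  \begin{equation}\label{eq:numeraire}
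    \Es_t=s^{1-t}\exp\biggl\{-\frac{a}{2s^2}\sum_{i=1}^t(X_i-\bar X_t)^2\biggr\}=sL^\theta_t\exp\biggl(\frac{aS_t^2}{2t}\biggr).
  \end{equation}
\end{proposition}

\begin{proposition}[Basic bounds]\label{prop:basic}
  Let $t\ge1$ and $T\ge1$.
  \begin{enumerate}
  \item Every $E\in\cE_t$ satisfies $\int R^\mu_t(E)\,\pi(\dd\mu)=\kappa+R_t(E)$.
  \item For a constant $b\in(0,1]$, $R_t(b\Es_t)=-\log b$, and $R^\mu_t(b\Es_t)=\kappa-\log b$ for all $\mu$.
  \item $\kappa+\Gamma_T\le V_T\le\kappa+\log\eta_T$.
  \end{enumerate}
\end{proposition}

\section{A lower bound by logistic stopping}\label{sec:lower}

Under $P_\theta$, the $K$ horizons at which a rule may stop share one unit of expected e-value, so one of them receives at most $1/K$.
We pair each horizon with an alternative whose mean lies $(2\log K)^{1/2}$ standard errors above $\theta$.
This is far enough for one rule to stop, under each alternative, at the matching horizon with a probability that is not too small.
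Moving the null mean from the mean of the alternative to $\theta$ lowers the expected log-likelihood by only $s^2\log K$.
The remainder, $\log K-s^2\log K$, must be paid as regret.

\begin{lemma}[Regrets at $K$ horizons]\label{lem:lower}
  Let $(E_t)$ be an e-process, let $t_k=4^k$, and let $f_k(\mu)=\exp\{-R^\mu_{t_k}(E_{t_k})\}\in[0,1]$.
  For an integer $K\ge1$, set $c=(2\log K)^{1/2}$ and $\delta_k=sc2^{-k}$.
  Then, for every $\theta\in\R$,
  \begin{equation}\label{eq:sum}
    \sum_{k=1}^Kf_k(\theta+\delta_k)\le K^{s^2}e^{c+4}.
  \end{equation}
  Consequently, for $T\ge4^K$,
  \begin{equation}\label{eq:lower}
    \kappa+\Gamma_T\ge a\log K-c-4-\log(1+1/\rho).
  \end{equation}
\end{lemma}

The smallest term in~\eqref{eq:sum} already gives $V_T\ge a\log K-c-4$ for $T\ge4^K$.
Averaging over $\theta$ is needed only to reach $\Gamma_T$.

\section{The upper bound and the rate}\label{sec:rate}

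\subsection{A dominating supermartingale}

An average of order $\log T$ martingales~\eqref{eq:mixture} dominates $\exp\{S_t^2/(2qt)\}$ for $t\le T$ and fixed $q>1$, up to a factor of order $\log T$.
By~\eqref{eq:numeraire}, we need only the power $aq$ of this exponential.
When $aq\le1$, taking that power shrinks the factor and turns the martingale into a supermartingale.

\begin{lemma}[Domination of the num\'eraires]\label{lem:upper}
  Let $T\ge8$, $1<q\le1/a$, and $\theta\in\R$.
  There is a nonnegative $P_\theta$-supermartingale $(U_t)_{t\ge0}$ with $U_0=1$ such that
  \[
    \Es_t\le(2+2\log T/\log q)^{aq}\,U_t\quad(0\le t\le T).
  \]
\end{lemma}

\subsection{The iterated-logarithm rate}

We use the constants of \citet[Proposition~3(ii)]{corenflos2026}.
For $j\ge1$, they are
\[
  T_j=\lceil\exp(e^j)\rceil,\quad q_j=1+\frac{s^2}{a(j+1)},\quad
  u_j=\frac{j+1}{s^2j}\biggl(2+\frac{2\log T_j}{\log q_j}\biggr)^{aq_j},
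\]
where $aq_j=1-s^2j/(j+1)<1$.
The process defined there is
\[
  \Eo_t=b_t\Es_t,\quad b_t=\sum_{j:T_j\ge t}\frac1{j(j+1)u_j}\in(0,1].
\]

\begin{theorem}[\citealp{corenflos2026}]\label{thm:main}
  Let $s\in(0,1)$ and $\rho^2\ge1-s^2$.
  \begin{enumerate}
  \item For every $T\ge1$, $\kappa+\Gamma_T\le V_T\le\kappa+\log\eta_T$.
    Each of $\Gamma_T$, $V_T$, and $\log\eta_T$ is asymptotic to $(1-s^2)\log\log T$ as $T\to\infty$.
  \item The process $(\Eo_t)$ is an e-process.
    For $t\ge1$, $\sup_\mu R^\mu_t(\Eo_t)=\kappa+R_t(\Eo_t)$, and this quantity is asymptotic to $(1-s^2)\log\log t$ as $t\to\infty$.
  \end{enumerate}
\end{theorem}

The theorem is about the worst location.
Lemma~\ref{lem:lower} also gives a statement about typical locations, modelled on the lower bound of \citet{rissanen1984universal} in universal coding.

\begin{proposition}[Almost every location]\label{prop:ae}
  For every e-process $(E_t)$ and Lebesgue-almost every $\mu$, $\limsup_{t\to\infty}R^\mu_t(E_t)/\log\log t\ge1-s^2$.
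\end{proposition}

\section{Discussion}\label{sec:discussion}

The e-process $(L^\theta_t)$ shows the limits of both lower bounds.
It has no regret against $Q_\theta$, so the exceptional set in Proposition~\ref{prop:ae} can be nonempty.
Its regret against $Q_{\theta+\delta_k}$ at $t_k$ is $at_k\delta_k^2/(2s^2)=a\log K$.
The sum in~\eqref{eq:sum} then equals $K^{s^2}$, and only the factor $e^{c+4}$ could be reduced.
This factor leaves an error of order $(\log\log T)^{1/2}$ in our lower bound on $V_T$, whereas the error in the upper bound is of order $\log\log\log T$; see~\eqref{eq:chain}.
We have not determined the second-order term.

\section*{Use of generative AI}

The proofs and the text were produced by Claude (Anthropic).
They have not been checked in a proof assistant.

\begin{thebibliography}{99}

\bibitem[Agrawal et~al.(2025)]{agrawal2025stopping}
S.~Agrawal, A.~Ram, and A.~Ramdas.
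On stopping times of power-one sequential tests: tight lower and upper bounds.
arXiv:2504.19952, 2025.

\bibitem[Chen and Li(2015)]{chen2015optimal}
L.~Chen and J.~Li.
On the optimal sample complexity for best arm identification.
arXiv:1511.03774, 2015.

\bibitem[Corenflos(2026)]{corenflos2026}
A.~Corenflos.
An iterated-logarithm price of anytime validity for log-optimal e-processes.
arXiv:2611.11874, 2026.

\bibitem[Duchi and Haque(2024)]{duchi2024information}
J.~Duchi and S.~Haque.
An information-theoretic lower bound in time-uniform estimation.
In \emph{Conference on Learning Theory}, PMLR 247:1486--1500, 2024.

\bibitem[Farrell(1964)]{farrell1964asymptotic}
R.~H. Farrell.
Asymptotic behavior of expected sample size in certain one sided tests.
\emph{Annals of Mathematical Statistics}, 35:36--72, 1964.

\bibitem[Gr\"unwald et~al.(2024a)]{grunwald2024safe}
P.~Gr\"unwald, R.~de~Heide, and W.~M. Koolen.
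Safe testing.
\emph{Journal of the Royal Statistical Society, Series B}, 86:1091--1128, 2024a.

\bibitem[Gr\"unwald et~al.(2024b)]{grunwald2024optimal}
P.~Gr\"unwald, T.~Lardy, Y.~Hao, S.~K. Bar-Lev, and M.~de~Jong.
Optimal e-values for exponential families: the simple case.
arXiv:2404.19465, 2024b.

\bibitem[Hao and Gr\"unwald(2026)]{hao2026evalues}
Y.~Hao and P.~Gr\"unwald.
E-values for exponential families: the general case, 2026.
Preprint at arXiv:2409.11134.

\bibitem[Kaufmann and Koolen(2021)]{kaufmann2021mixture}
E.~Kaufmann and W.~M. Koolen.
Mixture martingales revisited with applications to sequential tests and confidence intervals.
\emph{Journal of Machine Learning Research}, 22, 2021.

\bibitem[Koolen and Gr\"unwald(2022)]{koolen2022log}
W.~M. Koolen and P.~Gr\"unwald.
Log-optimal anytime-valid e-values.
\emph{International Journal of Approximate Reasoning}, 141:69--82, 2022.

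\bibitem[Larsson et~al.(2025)]{larsson2025numeraire}
M.~Larsson, A.~Ramdas, and J.~Ruf.
The numeraire e-variable and reverse information projection.
\emph{Annals of Statistics}, 53, 2025.

\bibitem[Rissanen(1984)]{rissanen1984universal}
J.~Rissanen.
Universal coding, information, prediction, and estimation.
\emph{IEEE Transactions on Information Theory}, 30:629--636, 1984.

\bibitem[Robbins(1970)]{robbins1970statistical}
H.~Robbins.
Statistical methods related to the law of the iterated logarithm.
\emph{Annals of Mathematical Statistics}, 41:1397--1409, 1970.

\end{thebibliography}

\clearpage
\appendix
\setcounter{section}{0}\def\thesection{S\arabic{section}}\def\theHsection{S\arabic{section}}
\setcounter{equation}{0}\def\theequation{S\arabic{equation}}\def\theHequation{S\arabic{equation}}

\begin{center}
\Large Supplementary material
\end{center}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Propositions~\ref{prop:numeraire} and~\ref{prop:basic}}

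\begin{proof}[Proof of Proposition~\ref{prop:numeraire}]
  At $t=0$, the e-variables are the constants in $[0,1]$, and every num\'eraire equals one.
  Let $t\ge1$ and $E\in\cE_t$.
  With $d=\theta-\mu$,
  \[
    \E_\theta[L^\mu_1]=\E_{Q_\mu}[\exp\{d(X_1-\mu)-d^2/2\}]=\exp(-ad^2/2)\le1.
  \]
  By independence, $(L^\mu_t)$ is a supermartingale under each $P_\theta$, and $L^\mu_t\in\cE_t$.
  As $\E_{Q_\mu}[E/L^\mu_t]=\E_\mu[E]\le1$, it is the num\'eraire of $Q_\mu$.

  The last two expressions in~\eqref{eq:numeraire} agree because $\sum_i(X_i-\theta)^2=\sum_i(X_i-\bar X_t)^2+s^2S_t^2/t$.
  Their common value $F$ does not depend on $\theta$, and $F=L^\theta_tM_t(s^2t/a)$ by~\eqref{eq:mixture}.
  Thus $F$ is the density of $\int Q_\mu\,\N(\theta,a/t)(\dd\mu)$ with respect to $P_\theta$ on $\cF_t$.
  It follows that $\E_\theta[F]=1$ and
  \[
    \int\E_{Q_\mu}[E/F]\,\N(\theta,a/t)(\dd\mu)=\E_\theta[E]\le1.
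  \]
  Averaging over $\theta\sim\N(0,\rho^2-a/t)$, a point mass if the variance is zero, gives $\E_Q[E/F]\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
  By~\eqref{eq:numeraire} with $\theta=\mu$, $\E_{Q_\mu}[\log(L^\mu_t/\Es_t)]=-\log s-a/2=\kappa$.
  Therefore,
  \[
    R^\mu_t(E)=\kappa+\E_{Q_\mu}[\log(\Es_t/E)].
  \]
  This gives (ii).
  It also gives (i) by Fubini's theorem, since the negative part of $\log(\Es_t/E)$ is $Q$-integrable.

  For (iii), a stopping time that vanishes somewhere vanishes everywhere.
  An e-process thus remains one when its initial value is reset to one, which has zero regret.
  Every e-process therefore has $\max_{1\le t\le T}R_t(E_t)\ge\Gamma_T$, and (i) yields $V_T\ge\kappa+\Gamma_T$.
  Conversely, $1\le\eta_T\le T+1$, and $\Es_t\ind(t\le T)/\eta_T$ is an e-process by the definition of $\eta_T$.
  Its regret against each $Q_\mu$ is $\log\eta_T$ at $t=0$ and, by (ii), $\kappa+\log\eta_T$ for $1\le t\le T$.
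\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
  For $1\le k\le K$, let
  \[
    Z_k=t_k^{-1/2}S_{t_k},\quad H_k=\exp\{c(Z_k-c)\},\quad w_k=\frac{H_k}{1+H_k}\prod_{j<k}\frac1{1+H_j}.
  \]
  Thus $w_k$ is the probability, given the data, that we stop at $t_k$ if the odds of stopping on reaching $t_j$ are $H_j$.
  Formally, for $u\in[0,1]$, let $\tau_u$ be the first $t_k$ with $w_1+\cdots+w_k>u$, or $\infty$ if there is none.
  Each $\tau_u$ is a stopping time.
  Since $\sum_kw_k=1-\prod_k(1+H_k)^{-1}<1$, the set $\{u:\tau_u=t_k\}$ has length $w_k$.
  Integrating $\E_\theta[E_{\tau_u}]\le1$ over $u$ gives
  \begin{equation}\label{eq:budget}
    \sum_{k=1}^K\E_\theta[w_kE_{t_k}]\le1.
  \end{equation}

  Fix $k$ and let $\mu=\theta+\delta_k$.
  Under $Q_\mu$, $Z_j\sim\N(c2^{j-k},1)$.
  For $j<k$ and $x=2^{j-k+1}\in(0,1]$, the convexity of $x\mapsto K^x$ therefore gives
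  \[
    \E_{Q_\mu}[H_j]=\exp\{c^2(x-1)/2\}=K^{x-1}\le1/K+x.
  \]
  These bounds add up to at most $3$ over $j<k$.
  Since
  \[
    0\le-\log w_k=\log(1+1/H_k)+\sum_{j<k}\log(1+H_j)\le\log2+c|Z_k-c|+\sum_{j<k}H_j,
  \]
  we obtain $\E_{Q_\mu}[\log w_k]\ge-c-4$.

  Let $D$ be the density of $P_\theta$ with respect to $P_\mu$ on $\cF_{t_k}$.
  Then $\log D=-\delta_k\sum_{i\le t_k}(X_i-\mu)-t_k\delta_k^2/2$ has mean $-t_k\delta_k^2/2=-s^2\log K$ under $Q_\mu$.
  By a change of measure and Jensen's inequality,
  \[
    \E_\theta[w_kE_{t_k}]=\E_{Q_\mu}\biggl[w_kD\,\frac{E_{t_k}}{L^\mu_{t_k}}\biggr]\ge\exp\bigl\{-c-4-s^2\log K-R^\mu_{t_k}(E_{t_k})\bigr\},
  \]
  the inequality being trivial if the regret is infinite.
  Substituting into~\eqref{eq:budget} proves~\eqref{eq:sum}.

  The total variation distance between $\pi$ and its translate by $\delta_k$ is $\pi([-\delta_k/2,\delta_k/2])\le\delta_k/\rho$.
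  Since $0\le f_k\le1$ and $\sum_k\delta_k\le c$, averaging~\eqref{eq:sum} over $\theta\sim\pi$ gives
  \begin{equation}\label{eq:average}
    \sum_{k=1}^K\int f_k\,\dd\pi\le K^{s^2}e^{c+4}+c/\rho\le(1+1/\rho)K^{s^2}e^{c+4}.
  \end{equation}
  By Jensen's inequality and Proposition~\ref{prop:basic}(i), the left-hand side is at least $K\exp\{-\kappa-\max_{t\le T}R_t(E_t)\}$ when $T\ge4^K$.
  Taking logarithms and then the infimum over e-processes proves~\eqref{eq:lower}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
  Let $\varepsilon=q-1$, $\beta>1$, and $n=1+\lfloor\log T/\log\beta\rfloor$, and set
  \[
    \bar M_t=\frac1n\sum_{i=0}^{n-1}M_t(\varepsilon\beta^i),\quad U_t=L^\theta_t\bar M_t^{aq}.
  \]
  Then $U_0=1$, and $\E_\theta[U_{t+1}\mid\cF_t]=L^\theta_t\,\E_{Q_\theta}[\bar M_{t+1}^{aq}\mid\cF_t]\le U_t$ by concavity.
  For $1\le t\le T$, choose $i<n$ with $\beta^i\le t<\beta^{i+1}$.
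  The value $m=\varepsilon\beta^i$ satisfies $m+t\le qt$ and $t/m\le\beta/\varepsilon$, so~\eqref{eq:mixture} gives
  \[
    \exp\{S_t^2/(2qt)\}\le C\bar M_t,\quad C=n(1+\beta/\varepsilon)^{1/2}.
  \]
  By~\eqref{eq:numeraire}, $\Es_t\le C^{aq}U_t$.
  This also holds at $t=0$, since $C\ge1$.

  It remains to choose $\beta$ so that $C\le2+2\log T/\log q$, the form that appears in $u_j$.
  If $q\ge3/2$, take $\beta=q$, for which $1+\beta/\varepsilon\le4$.
  Otherwise, take $\beta=e$.
  Then $n\le\frac32\log T$ because $\log T\ge2$, and $1+e/\varepsilon\le16/(9\varepsilon^2)$ because $\varepsilon<1/2$.
  Hence $C\le2\log T/\varepsilon\le2\log T/\log q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $\theta$, and let $(U^j_t)$ be the supermartingale of Lemma~\ref{lem:upper} for $T_j\ge16$ and $q_j$.
  Then $\Es_t\le u_jU^j_t$ for $t\le T_j$, so that, for all $t\ge0$,
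  \[
    \Eo_t\le\sum_{j\ge1}\frac{U^j_t}{j(j+1)}.
  \]
  The right-hand side is a nonnegative $P_\theta$-supermartingale started at one.
  Such a process converges almost surely and has expectation at most one at every stopping time, finite or not.
  Hence $(\Eo_t)$ is an e-process.
  Proposition~\ref{prop:basic}(ii) gives $R_t(\Eo_t)=-\log b_t$ and the identity in (ii).

  Since $b_t$ is nonincreasing, $b_T\Es_{\tau\wedge T}\le\Eo_{\tau\wedge T}$, and therefore $\eta_T\le1/b_T$.
  For $T\ge3$ and $j=\lceil\log\log T\rceil$, we have $T_j\ge T$.
  As $aq_j\le a+1/j$, $\log T_j\le e^j+1$, and $1/\log q_j=O(j)$,
  \[
    -\log b_T\le\log\{j(j+1)u_j\}\le aj+O(\log j)\quad(T\to\infty).
  \]
  We combine these bounds with Proposition~\ref{prop:basic}(iii), which is the inequality in (i), and with~\eqref{eq:lower} for $K=\lfloor\log T/\log4\rfloor$.
  As $T\to\infty$,
  \begin{equation}\label{eq:chain}
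    \begin{aligned}
      a\log\log T-O\{(\log\log T)^{1/2}\}&\le\Gamma_T\le V_T-\kappa\le\log\eta_T\\
      &\le R_T(\Eo_T)\le a\log\log T+O(\log\log\log T).
    \end{aligned}
  \end{equation}
  All the limits in (i) and (ii) follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ae}}

\begin{proof}[Proof of Proposition~\ref{prop:ae}]
  Fix a rational $\varepsilon\in(0,a)$, and let $G_K=K^{-s^2-\varepsilon}\sum_{k\le K}f_k$.
  By~\eqref{eq:average}, $\int G_K\,\dd\pi\to0$, so Fatou's lemma gives $\liminf_KG_K=0$ almost everywhere.
  Suppose that the upper limit in the statement is below $a-\varepsilon$ at $\mu$.
  Since $\log\log t_k\sim\log k$, there is a $k_0$ such that $f_k(\mu)\ge k^{\varepsilon-a}\ge K^{\varepsilon-a}$ whenever $k_0<k\le K$.
  Then $G_K(\mu)\ge1-k_0/K$, so such locations form a null set.
  A union over $\varepsilon$ completes the proof.
\end{proof}

\end{document}
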